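\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Multiplicity-free super vector spaces without saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite dimensional super vector spaces whose supersymmetric algebra is multiplicity-free under a connected complex reductive group. No assumption is made on the center. This removes the saturation hypothesis from Pecher's classifications of multiplicity-free super vector spaces and of skew multiplicity-free modules.
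\end{abstract}

\maketitle

\section{Introduction}

Much of classical invariant theory can be derived from a few multiplicity-free decompositions of symmetric and exterior algebras, as Howe explains in \cite{Ho}. Both kinds of algebra are special cases of the supersymmetric algebra
\[ P(V)=S(V_0)\otimes\La(V_1) \]
of a finite dimensional complex super vector space $V=V_0\boxplus V_1$, with even part $V_0$ and odd part $V_1$. It is therefore natural to ask for all connected reductive groups $H$, acting on $V_0$ and $V_1$, under which $P(V)$ is multiplicity-free. \bigskip

Write $H=Z\cdot G$, where $G$ is connected semisimple and $Z$ is central and diagonalizable. We may even allow $Z$ to be disconnected. Let $V=U_1\oplus\dots\oplus U_r$ be a decomposition into irreducible submodules, each of them even or odd, and let $\chi_i$ be the character of $Z$ on $U_i$, written additively. Then $P(V)$ is the direct sum of the spaces
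\[ P^{\bf i}(V)=P^{i_1}(U_1)\otimes\dots\otimes P^{i_r}(U_r), \]
where $P^i$ is a symmetric or an exterior power according to parity. Following Pecher \cite{Pe2}, we call $(G,V)$ {\it super MF} if every $P^{\bf i}(V)$ is a multiplicity-free $G$ module. This means that $P(V)$ is multiplicity-free for the {\it saturated} action, in which $Z=(\CC^*)^r$ scales the summands independently.

The super MF pairs were classified by Kac \cite{Ka}, Benson--Ratcliff \cite{BR} and Leahy \cite{Le} for $V=V_0$, and by Howe \cite{Ho} and Pecher \cite{Pe1} for $V=V_1$. The main theorem of \cite{Pe2} classifies them for {\it proper} super spaces, in which both parts are nonzero. The case of a smaller group $Z$ is raised in the introduction of \cite{Pe2} and left open. Here we settle it. The answer is expressed by the following invariant.

\begin{definition}
Two modules meet if they have a common irreducible constituent. The shift set of $(G,V)$ is
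\[ D(G,V)=\{{\bf j}-{\bf i}\;:\;P^{\bf i}(V)\text{ and }P^{\bf j}(V)\text{ meet as $G$ modules}\}\subseteq\ZZ^r. \]
\end{definition}

We compute the shift set of every super MF pair in closed form, and so obtain the classification for arbitrary $Z$ (Theorem~\ref{thm:main}). As applications we find the least dimension of a torus $Z$ that makes $P(V)$ multiplicity-free, and we list the indecomposable proper super spaces for which the scalars suffice. \bigskip

For $V=V_0$ the problem was solved in \cite{BR,Le}; see also \cite{Kn}. There the highest weights form a free monoid and the shift set is a lattice. We include these cases only for completeness. Once $V_1\neq0$ the highest weights need not form a monoid, and the shift sets depend on the arithmetic of the parameters. For the odd module $\CC^n\otimes\CC^m$, for example, the positive shifts are the numbers $nm/t$ with $t$ a common divisor of $n$ and $m$. The closest earlier work is the discussion of nonsaturated odd modules in \cite{Pe1}, which its author presents as a recipe rather than a classification. We claim no novelty for the elementary reduction to shift sets (Proposition~\ref{prop:red}). Our contribution is their determination for all odd and all proper super MF spaces. Related later work concerns spherical representations of Lie superalgebras \cite{Sh} and nilradicals under the full Levi subgroup \cite{CNP}. \bigskip

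Section~\ref{sec:prelim} collects the saturated classification and the decomposition formulas that we use. The main theorem and its corollaries are stated in Section~\ref{sec:results}. Section~\ref{sec:decomp} compares constituents of different degrees in the basic series. The tables of the theorem are then established for simple groups in Section~\ref{sec:simple}, for two simple factors in Section~\ref{sec:two}, and in the remaining cases in Section~\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{Pe1,Pe2}, the name of a group also denotes its defining module, and $\Delta_n$, $\Delta_n^+$ denote spin and half-spin modules. The trivial one-dimensional module is written $\SL_1$. The irreducible module of highest weight $\lambda$ is $V(\lambda)$; for $\SL_2$ we have $\dim V(j)=j+1$. Throughout, $N\geq3$ is an {\it odd} integer, and $[a,b]_2=\{a,a+2,\dots,b\}$, where $b=\infty$ is allowed.

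Two pairs are {\it geometrically equivalent} if an isomorphism of super vector spaces identifies the images of the groups. Every pair $(G,V)$ is equivalent to a product $(\prod G_j,\bigoplus W_j)$ of indecomposable pairs $(G_j,W_j)$, its {\it blocks}.

By a {\it leg} we mean one of the following modules for a group $\SL_2\times K$:
\[
\begin{array}{llll}
\text{even:}&\SL_2,&\SL_2\otimes\SL_n\ (n\geq3),&\SL_2\otimes\Sp_{2n}\ (n\geq1);\\
\text{odd:}&S^2\SL_2,&\SL_2\otimes\SL_n\ (n\geq1),&\SL_2\otimes\SO_N.
\end{array}
\]
The {\it join} of an $\SL_2\times K$ module $X$ and an $\SL_2\times K'$ module $Y$ is the $\SL_2\times K\times K'$ module $X\oplus Y$.

\begin{theorem}[Saturated case]\label{thm:sat}
Up to geometric equivalence and replacement of irreducible summands by their duals, the indecomposable super MF pairs are the following.

{\upshape a)} Even and irreducible: $\SL_n$ $(n\geq1)$, $\Sp_{2n}$, $\SO_n$ $(n\geq3)$, $S^2\SL_n$, $\La^2\SL_n$, $\Delta_7$, $\Delta_9$, $\Delta_{10}^+$, $G_2$, $E_6$, $\SL_n\otimes\SL_m$, and $\SL_n\otimes\Sp_{2m}$ $(n,m\geq2$, with $n\leq3$ or $m=2)$.

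{\upshape b)} Odd and irreducible: $\SL_n$ $(n\geq1)$, $\Sp_{2n}$, $\SO_n$ $(n\geq3)$, $S^2\SL_n$, $\La^2\SL_n$, $S^k\SL_2$ $(3\leq k\leq6)$, $S^3\SL_3$, $\La^3\SL_6$, $\La^3_0\Sp_6$, $\Delta_7$, $\Delta_9$, $\Delta_{10}^+$, $\Delta_{12}^+$, $G_2$, $E_6$, $E_7$, $\SL_n\otimes\SL_m$, $\SL_n\otimes\Sp_4$, $\SL_2\otimes\SO_n$ $(n\geq3)$, $\SL_3\otimes\SO_N$.

{\upshape c)} Reducible:
\begin{itemize}
\item $\SL_n\oplus\SL_n\otimes\SL_m$ $(n\geq2$, $m\geq1)$, with any parities of the two summands;
\item the join of any two legs;
\item the even modules $\SL_n\oplus\La^2\SL_n$ $(n\geq4)$, $\Sp_{2n}\oplus\Sp_{2n}$ $(n\geq2)$, $\SO_8\oplus\Delta_8^+$;
\item the odd modules $\SO_N\oplus\SO_N$, $\SL_3\oplus S^2\SL_3$, $\SL_2\oplus S^l\SL_2$ $(l=3,4)$;
\item $S^2\SL_n\boxplus\SL_n$ $(n\geq2)$, $\SL_4\boxplus\La^2\SL_4$, $\Sp_4\boxplus\La^2_0\Sp_4$.
\end{itemize}
\end{theorem}

\begin{proof}
See \cite{Ka,BR,Le} for even spaces, \cite{Ho,Pe1} for odd spaces, and \cite[Theorem 3.6]{Pe2} for proper super spaces.
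\end{proof}

\begin{remark}
For the pure cases we follow the original sources. The summary in the arXiv version of \cite{Pe2} prints $E_7$ for the even module $E_6$ and omits the odd module $\Sp_4$. It gives no ranges for the odd modules $\SL_k\oplus S^2\SL_k$ and $\SL_2\oplus S^l\SL_2$. These are $k\leq3$ and $l\leq4$. Indeed, for $k\geq4$ the module $\La^5S^2\CC^k$ contains $V(5,3,1,1)$ and $V(4,4,2)$, so $V(5,4,2,1)$ occurs twice in bidegree $(2,5)$. For $l=5,6$ the module $\La^3S^l\CC^2$ contains $V(l-2)$ and $V(l)$, so $V(l-1)$ occurs twice in bidegree $(1,3)$.
\end{remark}

We use the Pieri rules and the interlacing rule for $\GL_n\downarrow\GL_{n-1}$ (see \cite{GW}), together with the following three results. The first is $(\GL_n,\GL_m)$ duality and skew duality \cite{Ho}:
\begin{equation}\label{eq:cauchy}
S(\CC^n\otimes\CC^m)=\bigoplus_{\ell(\lambda)\leq\min\{n,m\}}V(\lambda)\otimes V(\lambda),\qquad
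\La(\CC^n\otimes\CC^m)=\bigoplus_{\ell(\lambda)\leq n,\ \lambda_1\leq m}V(\lambda)\otimes V(\lambda^t).
\end{equation}
The summand labelled by the partition $\lambda$ has degree $|\lambda|$.

The second is $(\OG_N,\mathfrak{so}_{2k})$ skew duality (\cite[Section 4.3]{Ho}, \cite[Section 3]{Pe1}). For $k\geq2$,
\begin{equation}\label{eq:howe}
\La(\CC^k\otimes\CC^N)=\bigoplus_\mu E_\mu\otimes V(\mu),\qquad
\mu\in(\tfrac12+\ZZ)^k,\quad \tfrac N2\geq\mu_1\geq\dots\geq\mu_{k-1}\geq|\mu_k|.
\end{equation}
The $E_\mu$ are pairwise non-isomorphic irreducible $\OG_N$ modules, and changing the sign of $\mu_k$ tensors $E_\mu$ with the determinant. In $\mathfrak{so}_{2k}=\mathfrak p^-\oplus\mathfrak{gl}_k\oplus\mathfrak p^+$, the spaces $\mathfrak p^\pm$ change the degree by $\pm2$, while $\mathfrak{gl}_k$ acts by its natural action shifted by $-\frac N2\operatorname{tr}$. Note that $\OG_N=\SO_N\times\{\pm1\}$.

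The third is Kostant's theorem \cite{Ko}. Let $\mathfrak l\oplus\mathfrak n$ be a parabolic subalgebra of a simple Lie algebra, with abelian nilradical $\mathfrak n$, and let $\rho$ be the half sum of positive roots. Then
\begin{equation}\label{eq:kostant}
\La^k\mathfrak n^*=\bigoplus_w V(w\rho-\rho)
\end{equation}
as an $\mathfrak l$ module, where $w$ runs over the Weyl group elements of length $k$ for which $w\rho$ is $\mathfrak l$-dominant. If $z$ is the central element of $\mathfrak l$ acting as the identity on $\mathfrak n$, it follows that $(w\rho)(z)=\frac12\dim\mathfrak n-k$.

\section{Results}\label{sec:results}

We keep the notation $H=Z\cdot G$ and put $\chi({\bf d})=\sum d_i\chi_i$ for ${\bf d}\in\ZZ^r$.

\begin{prop}\label{prop:red}
{\upshape a)} $P(V)$ is multiplicity-free under $H$ if and only if $(G,V)$ is super MF and $\chi({\bf d})\neq0$ for every nonzero ${\bf d}\in D(G,V)$.

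{\upshape b)} $(G,V)$ is super MF if and only if all its blocks are. The set $D(G,V)$ is the Cartesian product of the shift sets of the blocks.

{\upshape c)} Replacing $U_i$ by $U_i^*$ changes the sign of the $i$th coordinate in $D(G,V)$.
\end{prop}

\begin{proof}
The group $Z$ acts on $P^{\bf i}(V)$ by $\chi({\bf i})$. So irreducible submodules of $P^{\bf i}(V)$ and $P^{\bf j}(V)$ are isomorphic under $H$ exactly when they are isomorphic under $G$ and $\chi({\bf j}-{\bf i})=0$. This gives a). Part b) holds because $P^{\bf i}(V)$ is the outer tensor product of the corresponding spaces for the blocks. Part c) follows from
\[ \Hom_G(A\otimes P^k(U_i),\,B\otimes P^l(U_i))\simeq\Hom_G(A\otimes P^l(U_i^*),\,B\otimes P^k(U_i^*)). \qedhere \]
\end{proof}

For $n,m\geq1$ let $R(n,m)\subset\ZZ^2$ be the finite set consisting of $(0,0)$, $(\pm1,0)$ and all pairs $\pm(a,b)$ with
\begin{equation}\label{eq:R}
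1\leq b\leq n,\qquad (a-1)\lceil n/b\rceil\leq m\leq(a+1)\lfloor n/b\rfloor.
\end{equation}
For a block with two summands we write shifts as $(d,e)\in\ZZ^2$, in the order of the summands.

\begin{theorem}\label{thm:main}
Let $H=Z\cdot G$ act on a super vector space $V$; in particular, $H$ may be any connected reductive group. Then $P(V)$ is multiplicity-free under $H$ if and only if
\begin{itemize}
\item[(i)] every block of $(G,V)$ occurs in Theorem~\ref{thm:sat}, and
\item[(ii)] $\sum d_i\chi_i\neq0$ for every nonzero ${\bf d}$ in the product of the sets $D$ assigned to the blocks below.
\end{itemize}
Each $D$ is the shift set of its block. If a summand is replaced by its dual, its coordinate changes sign. \bigskip

{\upshape a)} Blocks of simple (or trivial) groups:
{\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|r|l|l|}\hline
&\text{Even modules}&D\\ \hline
1&\SL_1&\ZZ\\
2&\SL_n\ (n\geq2),\ \Sp_{2n},\ \La^2\SL_{2n+1},\ \Delta_{10}^+&\{0\}\\
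3&\SO_n,\ \Delta_7,\ \Delta_9,\ G_2&2\ZZ\\
4&E_6&3\ZZ\\
5&S^2\SL_n,\ \La^2\SL_{2n}&n\ZZ\\
6&\SL_n\oplus\La^2\SL_n&\ZZ\cdot(n\bmod2,\lfloor n/2\rfloor)\\
7&\Sp_{2n}\oplus\Sp_{2n}&\{(d,e):d+e\text{ even}\}\\
8&\SO_8\oplus\Delta_8^+&2\ZZ\times2\ZZ\\ \hline
\end{array}\]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|r|l|l|}\hline
&\text{Odd modules }W&D\\ \hline
9&\SL_n\ (n\geq1)&\{0,\pm n\}\\
10&\Sp_{2n},\ \SO_{2n},\ S^3\SL_2,\ S^5\SL_2,\ \La^3\SL_6,&[-\dim W,\dim W]_2\\
&\La^3_0\Sp_6,\ \Delta_7,\ \Delta_9,\ \Delta_{12}^+,\ E_7&\\
11&\SO_N;\ \ S^4\SL_2\ (\text{with }N=5)&\{0\}\cup[-N,N]_2\\
12&G_2,\ S^6\SL_2&\pm\{0,1,2,3,4,5,7\}\\
13&\Delta_{10}^+&\pm\{0,4,8,12,16\}\\
14&E_6&\pm\{0,3,9,15,21,27\}\\
15&S^3\SL_3&\pm\{0,1,2,3,4,7,10\}\\
16&S^2\SL_n\ (n\geq2,\ h=n+1),&\{0\}\cup\{\pm nc/2:\ c\in\ZZ_{>0},\\
&\La^2\SL_n\ (n\geq4,\ h=n-1)&\qquad n/c\in2\ZZ\text{ or }h/c\in1+2\ZZ\}\\
17&\SO_N\oplus\SO_N&\{(d,e):d+e\text{ even},\ |d|,|e|\leq N\}\\
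&&\cup\ \{(d,e):d+e\text{ odd},\ |d|+|e|\leq N\}\\
18&\SL_3\oplus S^2\SL_3&(\{0,\pm3\}\times\{0,\pm6\})\cup\pm\{(1,1),(-2,1),\\
&&\qquad(2,2),(-1,2),(0,3),(1,4),(-1,5)\}\\ \hline
&\text{Proper super spaces}&D\\ \hline
19&S^2\SL_n\boxplus\SL_n&(n\ZZ\times\{0\})\\
&&\cup\ \{(d,e):|e|\leq n,\ 2d+e\equiv n\bmod2n\}\\
20&\SL_4\boxplus\La^2\SL_4&\{(2t,e):t\equiv e\bmod2,\ 3|t|+|e|\leq6\}\\
21&\Sp_4\boxplus\La^2_0\Sp_4&\{(d,e):d\text{ even},\ |d|+|e|\leq5\}\\ \hline
\end{array}\]}

{\upshape b)} Blocks of groups with two factors:
{\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|r|l|l|l|}\hline
&\text{Parity}&\text{Module}&D\\ \hline
1&\text{even}&\SL_n\otimes\SL_m&n\ZZ\text{ if }n=m,\text{ otherwise }\{0\}\\
2&\text{even}&\SL_n\otimes\Sp_{2m}&2\ZZ,\ 6\ZZ,\ 4\ZZ\text{ for }n=2,3,4;\ \ \{0\}\text{ for }n\geq5\\
3&\text{odd}&\SL_n\otimes\SL_m&\{0\}\cup\{\pm nm/t:\ t\mid\gcd(n,m)\}\\
4&\text{odd}&\SL_2\otimes\SO_n&[-2n,2n]_2\\
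5&\text{odd}&\SL_3\otimes\SO_N&\{3t:t\in[-N,N]_2\}\cup\{6s:s\in\ZZ,\ 4|s|<N\}\\
6&\text{odd}&\SL_n\otimes\Sp_4&\{tn:t\in\ZZ,\ |t|\leq4,\ tn\text{ even}\}\\ \hline
\end{array}\]}
For $\SL_n\oplus\SL_n\otimes\SL_m$ $(n\geq2$, $m\geq1)$, the set $D$ consists of the pairs $(na-mb,\,mb)$ with $(a,b)\in\ZZ^2$ as follows:
{\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|r|l|l|l|}\hline
&\SL_n&\SL_n\otimes\SL_m&\text{Condition}\\ \hline
7&\text{odd}&\text{odd}&(a,b)\in R(n,m)\\
8&\text{even}&\text{odd}&(b,a)\in R(m,n-1)\\
9&\text{odd}&\text{even}&|a-b|\leq1;\quad b=0\text{ if }m>n;\quad|a|\leq1\text{ if }m<n\\
10&\text{even}&\text{even}&b=0\text{ if }m>n;\quad a=0\text{ if }n>m+1\\ \hline
\end{array}\]}

{\upshape c)} For the join $X\oplus Y$ of two legs, and for the odd joins $\SL_2\oplus S^l\SL_2$ $(l=3,4)$,
\[ D=\{(d,e):J_X(|d|)\cap J_Y(|e|)\neq\emptyset\}, \]
where the nonempty sets $J(d)$, $d\geq0$, are:
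{\small
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\text{even}&\SL_2&J(d)=[d,\infty]_2\\
\text{even}&\SL_2\otimes\SL_n\ (n\geq3)&J(0)=[0,\infty]_2\\
\text{even}&\SL_2\otimes\Sp_{2n}\ (n\geq1)&J(d)=[0,\infty]_2\text{ for even }d\\ \hline
\text{odd}&\SL_2\otimes\SL_n\ (n\geq1)&J(0)=[0,2n]_2,\ \ J(n)=[n\bmod2,n]_2,\ \ J(2n)=\{0\}\\
\text{odd}&\SL_2\otimes\SO_N&J(d)=[0,2N-d]_2\text{ for even }d\leq2N,\\
&&J(d)=[1,N]_2\text{ for odd }d\leq N\\
\text{odd}&S^2\SL_2&J(0),\dots,J(3)=[0,4]_2,\ [0,4]_2,\ \{2\},\ \{0\}\\
\text{odd}&S^3\SL_2&J(0),\dots,J(4)=[0,8]_2,\ [1,7]_2,\ [0,6]_2,\ \{3\},\ \{0\}\\
\text{odd}&S^4\SL_2&J(0),\dots,J(5)=[0,12]_2,\ [0,12]_2,\ [2,10]_2,\ [0,8]_2,\ \{4\},\ \{0\}\\ \hline
\end{array}\]}
\end{theorem}

By Theorem~\ref{thm:sat} and Proposition~\ref{prop:red}, what has to be proved is that the listed sets are the shift sets. This is done in Sections~\ref{sec:decomp}--\ref{sec:three}. For a saturated action the $\chi_i$ are linearly independent, so (ii) holds automatically.

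\begin{example}
Let $Z=\CC^*$ act by scalars. For $G=\SL_6\times\SL_6\times\SL_k$, the exterior algebra of $(\CC^6\otimes\CC^6)\oplus\CC^k$ is multiplicity-free exactly when $k\notin\{6,12,18,36\}$. For $G=\prod\SL_{n_i}$, the exterior algebra of $\bigoplus\CC^{n_i}$ is multiplicity-free exactly when the $n_i$ have distinct subset sums. So an arithmetic condition such as (ii) cannot be avoided.
\end{example}

\begin{corollary}
Let $(G,V)$ be super MF with $V_1\neq0$, and let $s$ be the rank of the lattice $D(G,V_0)$. The least dimension of a torus $Z\subseteq(\CC^*)^r$ for which $P(V)$ is multiplicity-free under $Z\cdot G$ is $\max\{s,1\}$.
\end{corollary}

\begin{proof}
The lattice $D_0=D(G,V_0)\times\{0\}$ lies in $D=D(G,V)$. So $\chi$ must be injective on it, and $\dim Z\geq s$. Also $Z\neq1$, since $G$ acts trivially on the top exterior power of $V_1$.

Put $L=\mathbb QD_0\cap\ZZ^r\simeq\ZZ^s$ and write $\ZZ^r=L\oplus C$. The projection of $D$ to $C$ is finite. Indeed, the coordinates of odd summands are bounded, and by the tables a proper block has a finite shift set unless its even summand has a nonzero one. Choose a homomorphism $\varphi:C\to\ZZ$ which vanishes at no nonzero point of this projection, and an integer $M$ exceeding $|\varphi|$ on it. If $s=0$, take $\chi=\varphi$. Otherwise take $\chi(x,c)=Mx+(\varphi(c),0,\dots,0)\in\ZZ^s$. If $\chi$ vanishes at $(x,c)\in D$, then $M$ divides $\varphi(c)$, so $c=0$ and $x=0$. In both cases $\chi$ defines a homomorphism $(\CC^*)^{\max\{s,1\}}\to(\CC^*)^r$ whose image satisfies (ii).
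\end{proof}

\begin{corollary}
Let $(G,V)$ be indecomposable with $V$ proper. The components of $P(V)$ of fixed total degree are all multiplicity-free under $G$ if and only if $V$ is geometrically equivalent to one of the following, where $n\geq2$ and $m\geq1$:
\begin{enumerate}
\item $\SL_n^*\boxplus\SL_n\otimes\SL_m$ with $n\neq4$ and $n\nmid2m$;
\item $\SL_n\otimes\SL_m\boxplus\SL_n$ with $m>n$;
\item $\SL_n\otimes\SL_m\boxplus\SL_n^*$ with $n\notin\{m,2m,4m\}$;
\item $\SL_4\boxplus\La^2\SL_4$;
\item the join of the even leg $\SL_2\otimes\SL_n$, $n\geq3$, with an odd leg.
\end{enumerate}
\end{corollary}

\begin{proof}
We must exclude nonzero shifts $(d,-d)$ in the tables, or $(d,d)$ if one summand is dualized. In b8) and b9) this means $a=0$, respectively $na=2mb$.

In b8) the pair $(a,b)=(0,1)$ is always allowed. Suppose $na=2mb$ with $a,b>0$. Then $(b,a)\in R(m,n-1)$ implies $n\geq2b$ and $n-1\leq(b+1)n/(2b)$, that is, $b(n-2)\leq n$. Hence $b=1$ and $n\mid2m$, or $(n,b,a)=(4,2,m)$. Both possibilities do lie in $R(m,n-1)$. This gives (1).

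In b9) a pair $(0,b)$ with $b\neq0$ is allowed exactly when $m\leq n$. The equation $na=2mb$ has no allowed nonzero solution if $m>n$, and has the solution $(2,1)$ if $m=n$. If $m<n$, the candidates up to sign are $(1,1)$ and $(1,2)$. This gives (2) and (3).

The sets a19) and a21) contain $(n,\pm n)$ and $(2,\pm2)$, respectively, while a20) contains no nonzero $(d,\pm d)$. For the joins in (5), every shift has $d=0$. For the other even legs $X$ we have $(2,\pm2)\in D$ if $Y$ is $S^2\SL_2$ or $\SL_2\otimes\SO_N$. If $Y=\SL_2\otimes\SL_m$, then $D$ contains $(m,\pm m)$ for $X=\SL_2$ and $(2m,\pm2m)$ for $X=\SL_2\otimes\Sp_{2n}$.
\end{proof}

\section{Comparing decompositions of super MF modules}\label{sec:decomp}

We first record the known even cases.

\begin{lemma}
The sets in {\upshape a1)--a8), b1)} and {\upshape b2)} are the shift sets.
\end{lemma}

\begin{proof}
For an even super MF module, the pairs (degree; highest weight) occurring in $S(V)$ form a free monoid. Its generators are as follows \cite{Le,Kn}. Primes refer to the second factor, and $\omega_n=0$ for $\SL_n$.
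{\small
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|}\hline
\SL_n,\ \Sp_{2n}&(1;\omega_1)\\
\SO_n,\ \Delta_7,\ G_2&(1;\text{highest weight of }V),\ (2;0)\\
\Delta_9&(1;\omega_4),\ (2;\omega_1),\ (2;0)\\
\Delta_{10}^+&(1;\omega_5),\ (2;\omega_1)\\
E_6&(1;\omega_1),\ (2;\omega_6),\ (3;0)\\
S^2\SL_n&(i;2\omega_i),\ 1\leq i\leq n\\
\La^2\SL_n&(i;\omega_{2i}),\ 1\leq i\leq n/2\\
\SL_n\oplus\La^2\SL_n&((i\bmod2,\lfloor i/2\rfloor);\omega_i),\ 1\leq i\leq n\\
\Sp_{2n}\oplus\Sp_{2n}&((1,0);\omega_1),\ ((0,1);\omega_1),\ ((1,1);\omega_2),\ ((1,1);0)\\
\SO_8\oplus\Delta_8^+&((1,0);\omega_1),\ ((0,1);\omega_4),\ ((1,1);\omega_3),\ ((2,0);0),\ ((0,2);0)\\
\SL_n\otimes\SL_m&(i;\omega_i+\omega_i'),\ 1\leq i\leq\min\{n,m\}\\
\SL_n\otimes\Sp_{2m}&g_1=(1;\omega_1+\omega_1'),\ g_2=(2;\omega_2+\omega_2'),\ g_3=(2;\omega_2);\\
&g_4=(3;\omega_3+\omega_1'),\ g_5=(4;\omega_1+\omega_3+\omega_2')\text{ if }n\geq3;\\
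&(3;\omega_3+\omega_3')\text{ if }n=3\leq m;\quad(4;\omega_4)\text{ if }n\geq4\\ \hline
\end{array}\]}
Thus $D$ consists of the degrees of those integer combinations of generators which have weight $0$. These combinations are spanned by the generators of weight $0$ and two further elements: the difference of the first two generators for $\Sp_{2n}\oplus\Sp_{2n}$, and $g_3+g_4+g_5-g_1-g_2=(6;0)$ for $\SL_3\otimes\Sp_{2m}$.
\end{proof}

Two irreducible $\GL_n$ modules are isomorphic under $\SL_n$ exactly when they differ by a power $\det^a$. The next lemma lets us test this in the presence of a summand $\CC^n$.

\begin{lemma}\label{lem:pieri}
Let $\lambda,\nu\in\ZZ^n$ be dominant weights of $\GL_n$.

{\upshape a)} $V(\lambda)\otimes\La\CC^n$ meets $V(\nu)\otimes\La\CC^n$ if and only if $|\lambda_i-\nu_i|\leq1$ for all $i$.

{\upshape b)} $V(\lambda)\otimes S\CC^n$ meets $V(\nu)\otimes S\CC^n$ if and only if $V(\lambda)$ meets $V(\nu)$ under $\GL_{n-1}$. This holds exactly when $\max\{\lambda_{i+1},\nu_{i+1}\}\leq\min\{\lambda_i,\nu_i\}$ for all $i<n$.
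\end{lemma}

\begin{proof}
The constituents of $V(\lambda)\otimes\La\CC^n$ are the $V(\mu)$ with $\mu$ dominant and $\mu_i-\lambda_i\in\{0,1\}$. This gives necessity in a). For sufficiency take $\mu_i=\max\{\lambda_i,\nu_i\}$. The constituents of $V(\lambda)\otimes S\CC^n$ are given by $\mu_1\geq\lambda_1\geq\mu_2\geq\dots\geq\mu_n\geq\lambda_n$. Here $\mu_1$ can be arbitrarily large, and the conditions on $(\mu_2,\dots,\mu_n)$ are those of the interlacing rule. This gives b).
\end{proof}

\begin{lemma}\label{lem:stair}
Let $n,m,b\geq1$, $a\in\ZZ$ and $\varepsilon\in\{0,1\}$. There are partitions $\lambda,\lambda'$ with at most $n$ rows and at most $m$ columns such that
\[ (\lambda')^t=\lambda^t+(b^m)\qquad\text{and}\qquad|\lambda'_i-\lambda_i-a|\leq\varepsilon\quad(1\leq i\leq n) \]
if and only if $b\leq n$ and $(a-\varepsilon)\lceil n/b\rceil\leq m\leq(a+\varepsilon)\lfloor n/b\rfloor$.
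\end{lemma}

\begin{proof}
The first equation says that $\lambda'$ arises by placing $b$ rows of length $m$ on top of $\lambda$. So $b\leq n$ is necessary. Setting $\lambda_i=m$ for $i\leq0$, we are looking for integers $\lambda_{1-b}\geq\dots\geq\lambda_n$ of which the first $b$ equal $m$ and the last $b$ equal $0$, and which satisfy
\begin{equation}\label{eq:steps}
a-\varepsilon\leq\lambda_{i-b}-\lambda_i\leq a+\varepsilon\qquad(1\leq i\leq n).
\end{equation}
For $1\leq s\leq b$ let $k_s$ be the number of $i\in\{1,\dots,n\}$ with $i\equiv s\bmod b$. Then $\lceil n/b\rceil=k_1\geq\dots\geq k_b=\lfloor n/b\rfloor$. Summing \eqref{eq:steps} over one residue class gives $(a-\varepsilon)k_s\leq m\leq(a+\varepsilon)k_s$. This proves necessity.

Conversely, the stated inequalities give $a-\varepsilon\leq m/k_s\leq a+\varepsilon$ for all $s$. Define
\[ \lambda_{s+(j-1)b}=m-\lfloor jm/k_s\rfloor\qquad(1\leq s\leq b,\ 0\leq j\leq k_s). \]
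The first $b$ terms ($j=0$) are $m$ and the last $b$ terms ($j=k_s$) are $0$. Each difference in \eqref{eq:steps} equals $\lfloor m/k_s\rfloor$ or $\lceil m/k_s\rceil$, so \eqref{eq:steps} holds. It remains to see that $j/k_s$ does not decrease when the index grows by one. For the step $(s,j)\to(s+1,j)$ this follows from $k_{s+1}\leq k_s$. For the step $(b,j)\to(1,j+1)$ it follows from
\[ \frac j{k_b}\leq\frac{j+1}{k_b+1}\leq\frac{j+1}{k_1}. \qedhere \]
\end{proof}

For a module $X$ of $\SL_2\times K$ and $d\in\ZZ$, put
\begin{equation}\label{eq:J}
A_X(d)=\bigoplus_i\Hom_K(P^i(X),P^{i+d}(X)),\qquad J_X(d)=\{j:V(j)\text{ occurs in }A_X(d)\}.
\end{equation}
Since $\SL_2$ modules are self-dual, $J_X(-d)=J_X(d)$.

\begin{lemma}\label{lem:legs}
The sets \eqref{eq:J} are those tabulated in Theorem~\ref{thm:main}{\upshape c)}.
\end{lemma}

\begin{proof}
We must collect the constituents of $V(a)\otimes V(a')$ whenever $V(a)\otimes E$ and $V(a')\otimes E$, with $E$ an irreducible $K$ module, occur in degrees differing by $d$.

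For the even leg $\SL_2$ these are the products $V(i)\otimes V(i+d)$. For the even leg $\SL_2\otimes\SL_n$, $n\geq3$, the constituents are $V(p-q)\otimes V(p,q)$ in degree $p+q$, and the $\SL_n$ modules $V(p,q)$ are pairwise different. For $\SL_2\otimes\Sp_{2n}$, the constituent $V(p-q)\otimes V(p,q)$ occurs precisely in the degrees $p+q+2i$, $i\geq0$, and there are no others (\cite[Section 4]{Pe2}; here $q=0$ if $n=1$). This gives the first three rows.

For the odd leg $\SL_2\otimes\SL_n$, formula \eqref{eq:cauchy} gives $V(p-q)\otimes V(\omega_p+\omega_q)$ in degree $p+q$, where $n\geq p\geq q\geq0$ and $\omega_0=\omega_n=0$. Equal labels give $J(0)=[0,2n]_2$. Different labels have the same $\SL_n$ weight in only two situations. The labels $(p,0)$ and $(n,p)$ contribute $V(p)\otimes V(n-p)$ to $J(n)$. The labels $(0,0)$ and $(n,n)$ give $J(2n)=\{0\}$.

For $\SL_2\otimes\SO_N$ use \eqref{eq:howe} with $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$. Putting $a=\mu_1-\mu_2$ and $b=\mu_1+\mu_2$, we get
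\[ \La(\CC^2\otimes\CC^N)=\bigoplus_{a,b\geq0,\ a+b\in[1,N]_2}E_{a,b}\otimes V(a)\otimes V(b). \]
Our group $\SL_2$ acts on $V(a)$, and a weight of $V(b)$ records the degree minus $N$. Under $\SO_N$ the only isomorphisms between different $E$'s are $E_{a,b}\simeq E_{b,a}$. Comparing $E_{a,b}$ with itself gives the even $d,j$ with $|d|\leq2b$ and $j\leq2a$. Together these are all even $d,j$ with $|d|+j\leq2N$. Comparing $E_{a,b}$ with $E_{b,a}$ gives the odd $d,j$ with $|d|\leq a+b$ and $|a-b|\leq j\leq a+b$. This range is largest for $a=b+1=(N+1)/2$.

The last three rows follow from the Clebsch--Gordan rule. The highest weights of the successive exterior powers of $V(2)$, $V(3)$ and $V(4)$ are
\[ 0\mid2\mid2\mid0,\qquad 0\mid3\mid0,4\mid3\mid0,\qquad 0\mid4\mid2,6\mid2,6\mid4\mid0. \qedhere \]
\end{proof}

\section{Shift sets for simple groups}\label{sec:simple}

We now prove a9)--a21). For an odd irreducible module $W$ we have $(\La^kW)^*\simeq\La^{\dim W-k}W$. This gives the first of two observations that will be used repeatedly.
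\begin{itemize}
\item[(A)] If $\La^kW$ has a nonzero self-dual submodule, then $\pm(\dim W-2k)\in D$.
\item[(B)] If some element of $G$ acts on $W$ as a scalar of order $s$, then $D\subseteq s\ZZ$.
\end{itemize}
We also use Kostant's construction of highest weight vectors \cite{Ko}. Suppose that the weight spaces of $W$ are one-dimensional. Call a list of distinct weights {\it admissible} if every weight obtained by adding a simple root to a member occurs earlier in the list. The wedge product of the first $k$ weight vectors is then a highest weight vector of $\La^kW$.

\begin{itemize}\setlength{\itemsep}{8pt}

\item[9)] The modules $\La^k\CC^n$ are irreducible, and only $\La^0$ and $\La^n$ are isomorphic.

\item[10)] These modules are self-dual of even dimension, and the image of $G$ contains $-1$. Apply (A) and (B).

\item[11)] Under $\SO_N$ the exterior powers are irreducible, and $\La^k\simeq\La^l$ exactly when $l\in\{k,N-k\}$. For $S^4\SL_2$ use the last display in the proof of Lemma~\ref{lem:legs}.

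\item[12)] Under $G_2$ the module $W=\CC^7$ occurs in $\La^kW$ for $1\leq k\leq6$, since $\La^2W={\bf7}+{\bf14}$ and $\La^3W={\bf1}+{\bf7}+{\bf27}$. Restricting to the principal $\SL_2$ gives the same statement for $S^6\SL_2$. Hence $0,\dots,5$ are shifts, and so is $7$. The shift $6$ would require $\La^1W$ or $\La^6W$ to contain an invariant.

\item[13)] By (B), $D\subseteq4\ZZ$. The weights with coordinates $\pm\frac12$ and signs
\[ ({+}{+}{+}{+}{+}),\ ({+}{+}{+}{-}{-}),\ ({+}{+}{-}{+}{-}),\ ({+}{+}{-}{-}{+}),\ ({+}{-}{+}{+}{-}),\ ({+}{-}{+}{-}{+}) \]
form an admissible list. The sums of the first $2$, $4$ and $6$ members are $(1,1,1,0,0)$, $(2,2,0,0,0)$ and $(3,1,1,0,0)$. These are self-dual, so (A) gives $12$, $8$ and $4$. The case $k=0$ gives $16$.

\item[14)] Apply \eqref{eq:kostant} to the parabolic subalgebra of $E_7$ with $[\mathfrak l,\mathfrak l]$ of type $E_6$. Its Cartan subalgebra is the orthogonal sum of $\CC z$ and a Cartan subalgebra of $E_6$, and all $w\rho$ have the same norm. So if $\La^kW$ meets $\La^lW$, then $|\frac{27}2-k|=|\frac{27}2-l|$. Together with (B), this shows that every nonzero shift is an odd multiple of $3$.

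Since $W$ is minuscule, a simple root $\alpha_i$ can be added to a weight exactly when the coefficient of $\omega_i$ is $-1$. Hence the following list is admissible (Bourbaki numbering):
\begin{gather*}
\omega_1,\quad\omega_3-\omega_1,\quad\omega_4-\omega_3,\quad\omega_2+\omega_5-\omega_4,\quad\omega_2+\omega_6-\omega_5,\quad\omega_2-\omega_6,\\
\omega_5-\omega_2,\quad\omega_4+\omega_6-\omega_2-\omega_5,\quad\omega_4-\omega_2-\omega_6,\\
\omega_3+\omega_6-\omega_4,\quad\omega_3+\omega_5-\omega_4-\omega_6,\quad\omega_1+\omega_6-\omega_3.
\end{gather*}
The sums of the first $0,3,6,9,12$ members are $0$, $\omega_4$, $3\omega_2$, $2\omega_4$ and $\omega_1+\omega_3+\omega_5+\omega_6$. All are self-dual, and (A) gives $27,21,15,9,3$.

\item[15)] Write $ab$ for $V(a\omega_1+b\omega_2)$. The constituents of $\La^kW$ are
\[
\begin{array}{|c|l||c|l|}\hline
k&&k&\\ \hline
0&00&3&60,\ 33,\ 22,\ 00\\
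1&30&4&52,\ 33,\ 06,\ 22,\ 30\\
2&41,\ 03&5&52,\ 25,\ 41,\ 14,\ 30,\ 03\\ \hline
\end{array}
\]
and $\La^{10-k}W$ is dual to $\La^kW$. To check this, grade the cubic forms by their degree in the first variable. Under the $\SL_2$ of the other two variables, $W$ has the pieces $V(0),V(1),V(2),V(3)$ in degrees $3,2,1,0$. The top three pieces of $\La^2W$, $\La^3W$ and $\La^4W$ are therefore
\[
\begin{array}{llll}
\text{degrees }5,4,3:&V(1),&V(0)+V(2),&V(1)+2V(3);\\
\text{degrees }7,6,5:&V(0),&V(1)+V(3),&3V(2)+V(4);\\
\text{degrees }8,7,6:&V(2),&V(1)+2V(3),&2V(0)+3V(2)+2V(4)+V(6).
\end{array}
\]
Removing $\GL_3$ constituents from the top by the interlacing rule yields $(5,1,0)$, $(3,3,0)$ in the first line, $(7,1,1)$, $(6,3,0)$, $(5,3,1)$ in the second, and $(8,3,1)$, $(7,4,1)$, $(6,6,0)$, $(6,4,2)$, $(6,3,3)$ in the third. Their dimensions add up to $45$, $119$ and $210$, so only one trivial summand of $\La^3W$ remains. The row $k=5$ follows from the character identity $\sum(-1)^k\La^kW=0$, which holds because $0$ is a weight of $W$.

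Up to duality, the sets of degrees in which a constituent occurs are $\{0,3,7,10\}$, $\{1,4,5,8\}$, $\{2,5\}$, $\{3,6\}$, $\{3,4,6,7\}$ and $\{4,5\}$. Their differences form the stated set.

\item[16)] Apply \eqref{eq:kostant} to $\mathfrak l=\mathfrak{gl}_n$ in $\mathfrak{sp}_{2n}$, respectively $\mathfrak{so}_{2n}$. The vectors $w\rho$ are the strictly decreasing integer sequences whose absolute values are $1,\dots,n$, respectively $0,\dots,n-1$, in some order. Encode $w\rho$ by $f(q)=\sum_iq^{(w\rho)_i}$. We obtain exactly the Laurent polynomials with coefficients in $\{0,1\}$ that satisfy
\begin{equation}\label{eq:sigma}
f(q)+f(q^{-1})=\sigma(q):=q^{-\rho_1}(1+q^h)(1+q+\dots+q^{n-1}),
\end{equation}
where $\rho_1=n$, respectively $n-1$. Two different constituents are isomorphic under $\SL_n$ exactly when they are encoded by $f$ and $q^cf$ for some $c>0$. Their degrees then differ by $nc/2$.

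Subtracting the equations \eqref{eq:sigma} for $f$ and $q^cf$ gives $f(q^{-1})=q^cf(q)$. Hence $\sigma=(1+q^c)f$. Evaluating at $\zeta=e^{\pi i/c}$ shows that $\zeta^n=1$ or $\zeta^h=-1$. So $n/c$ is an even integer or $h/c$ is an odd integer.

Conversely, in either case $f=\sigma/(1+q^c)$ is a Laurent polynomial. Since $\sigma(q^{-1})=\sigma(q)$, we have $f(q^{-1})=q^cf(q)$, so both $f$ and $q^cf$ satisfy \eqref{eq:sigma}. It remains to check the coefficients. If $2c\mid n$, then $(1+\dots+q^{n-1})/(1+q^c)$ has coefficients in $\{0,1\}$ and degree $n-1-c<h$, which suffices. If $h/c$ is odd, then
\[ q^{\rho_1}f=(1-q^c+q^{2c}-\dots+q^{h-c})(1+q+\dots+q^{n-1}). \]
As $h-c\leq n$, each coefficient is the sum of an initial or a final segment of $1,-1,\dots,1$. So it is $0$ or $1$.

\item[17)] This module is the restriction of the odd leg $X=\SL_2\otimes\SO_N$ to $\SO_N$. An operator of bidegree $(d,e)$ has total degree $d+e$ and $\SL_2$ weight $d-e$. So $(d,e)\in D$ exactly when $d-e$ is a weight of some $V(j)$ with $j\in J_X(d+e)$. By Lemma~\ref{lem:legs} this means $|d+e|+|d-e|\leq2N$ for even $d+e$, and $\max\{|d+e|,|d-e|\}\leq N$ for odd $d+e$. These are the stated conditions.

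\item[18)] By \eqref{eq:kostant}, the $\GL_3$ highest weights of $\La^kS^2\CC^3$ for $k=0,\dots,6$ are
\[ 000\mid200\mid310\mid411,\,330\mid431\mid442\mid444. \]
The shifts have the form $(3a-2e,e)$. By Lemma~\ref{lem:pieri}a), such a pair occurs exactly when there are weights $\lambda,\lambda'$ in degrees $k$ and $k+e$ for which all entries of $\lambda'-\lambda$ lie in $\{a-1,a,a+1\}$. Up to the order of the entries, the differences whose entries vary by at most $2$ are:
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
e&0&1&2&3&4&5&6\\ \hline
\lambda'-\lambda&000&200,\,110&211&321&422&442&444\\
a&-1,0,1&0,1&1,2&2&3&3&3,4,5\\ \hline
\end{array}
\]
Together with $D=-D$, this gives the stated set.

\item[19)] The algebra $S(S^2\CC^n)$ is the sum of all $V(\lambda)$ with even parts \cite{Ho}. By the Pieri rule, every partition $\mu$ with at most $n$ parts therefore occurs once in $P(V)$. Its bidegree is $(\frac12(|\mu|-o),o)$, where $o$ is the number of odd parts. Passing from $\mu$ to $\mu+(a^n)$ gives a shift with $2d+e=na$. Here $e=0$ for even $a$, and $e=n-2o$ for odd $a$. Taking $\mu$ with large parts realizes all $a\in\ZZ$ and $0\leq o\leq n$.

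\item[20)] The shifts have the form $(4a-2e,e)$. By Lemma~\ref{lem:pieri}b), such a pair occurs exactly when some $\La^k(\La^2\CC^4)\otimes\det^a$ meets $\La^{k+e}(\La^2\CC^4)$ under $\GL_3$. As a $\GL_3$ module, $\La(\La^2\CC^4)$ is the sum of the spaces
\[ M_{i,j}=\La^i(\La^2\CC^3)\otimes\La^j\CC^3,\qquad0\leq i,j\leq3. \]
Let $u\in\{0,1,2\}$ be congruent to $j-i$ modulo $3$. Under $\SL_3$, the module $M_{i,j}$ has the central character of $\La^u\CC^3$ and contains $\La^u\CC^3$. So $M_{i,j}\otimes\det^a$ meets $M_{i+x,j+y}$ exactly when $3a=2x+y$. In that case $x-y=3t$ with $t\in\ZZ$, $e=x+y$ and $4a-2e=2t$. The conditions $x,y\in\ZZ$ and $|x|,|y|\leq3$ become $t\equiv e\bmod2$ and $3|t|+|e|\leq6$.

\item[21)] We have $P^{(k,j)}=V(k,0)$ for $j=0,5$. For $k\geq2$ (see \cite[Section 5]{Pe2}),
\begin{align*}
P^{(k,1)}\simeq P^{(k,4)}&=V(k+1,1)+V(k,0)+V(k-1,1),\\
P^{(k,2)}\simeq P^{(k,3)}&=P^{(k,1)}+V(k+2,0)+V(k,2)+V(k-2,0).
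\end{align*}
For $k<2$ some of these terms are absent. For large $l$, the module $V(l,0)$ thus occurs in the bidegrees $(l,j)$ with $0\leq j\leq5$ and $(l\pm2,j)$ with $j=2,3$. The differences form the stated set. The module $V(l,1)$ can occur only in the bidegrees $(l\pm1,j)$ with $1\leq j\leq4$, and $V(l,2)$ only in $(l,2)$ and $(l,3)$. These give no further shifts.
\end{itemize}

This completes the proof of Theorem~\ref{thm:main}a).

\section{Shift sets for groups with two simple factors}\label{sec:two}

\begin{lemma}
The sets in {\upshape b3)--b6)} are the shift sets.
\end{lemma}

\begin{proof}
3) By \eqref{eq:cauchy}, a positive shift comes from partitions with $\lambda'=\lambda+(a^n)$ and $(\lambda')^t=\lambda^t+(b^m)$, and it equals $na=mb$. By Lemma~\ref{lem:stair} with $\varepsilon=0$, such partitions exist exactly when $t=n/b$ is an integer and $m=at$. The shift is then $nm/t$.

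4) The argument for a10) applies.

5) By (B), all shifts are divisible by $3$. For $0\leq k\leq N$, the partition $(k,k,k)$ gives $\SL_3$ invariants in degree $3k$, and these form a self-dual module. By (A), every odd multiple of $3$ between $-3N$ and $3N$ is a shift.

The element $-1\in\OG_N$ acts by the parity of the degree. So isomorphic constituents whose degrees differ by an even number lie in the same summand $E_\mu\otimes V(\mu)$ of \eqref{eq:howe}. Identify $\mathfrak{so}_6$ with $\mathfrak{sl}_4$, so that $\mathfrak{gl}_3$ becomes a Levi subalgebra. Let $\kappa\in\ZZ^4$ be a highest weight of $V(\mu)$ and $x_i=\kappa_i-\kappa_{i+1}$. Then $x_2=\mu_1-\mu_2$ and $\{x_1,x_3\}=\{\mu_2\pm\mu_3\}$. The triples that occur are therefore the nonnegative ones with
\[ x_1+2x_2+x_3\in[1,N]_2. \]
The $\mathfrak{gl}_3$ constituents of $V(\mu)$ are labelled by the $\nu\in\ZZ^3$ with $\kappa_i\geq\nu_i\geq\kappa_{i+1}$. Since $\mathfrak p^\pm$ change $|\nu|$ by one and the degree by two, the degree is $\pm2|\nu|$ plus a constant. Two constituents are isomorphic under $\SL_3$ when their labels differ by some $(s,s,s)$, and the shift is then $\pm6s$. Such labels exist exactly when all $x_i\geq|s|$. This is possible for some $\mu$ exactly when $4|s|+1\leq N$.

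6) By (B), all shifts are even and divisible by $n$, and they are bounded by $\dim W=4n$. All $\Sp_4$ modules are self-dual. The partitions $\lambda$ with $\lambda^t=\emptyset$ and $\lambda^t=(n)$ give trivial $\SL_n$ modules, so (A) yields $4n$ and $2n$. For even $n$, the partitions with $\lambda^t=(n/2)$ and $\lambda^t=(n,n/2)$ give the self-dual module $\La^{n/2}\CC^n$, so (A) also yields $3n$ and $n$.
\end{proof}

\begin{lemma}
The sets in {\upshape b7)--b10)} are the shift sets.
\end{lemma}

\begin{proof}
Regard $V=\CC^n\oplus\CC^n\otimes\CC^m$ as a $\GL_n\times\GL_m$ module. The two centers act on $P^{(i,j)}(V)$ with degrees $i+j$ and $j$. So the shifts are the pairs $(na-mb,mb)$ for which
\begin{equation}\label{eq:twist}
P(V)\quad\text{meets}\quad P(V)\otimes({\det}^a\otimes{\det}^b).
\end{equation}

7) By \eqref{eq:cauchy} and Lemma~\ref{lem:pieri}a), condition \eqref{eq:twist} asks for partitions in the $n\times m$ rectangle with $(\lambda')^t=\lambda^t+(b^m)$ and $|\lambda_i'-\lambda_i-a|\leq1$ for $1\leq i\leq n$. For $b=0$ this means $|a|\leq1$. For $b>0$ it is equivalent to \eqref{eq:R}, by Lemma~\ref{lem:stair} with $\varepsilon=1$. The case $b<0$ follows by symmetry. Hence \eqref{eq:twist} holds exactly for $(a,b)\in R(n,m)$. This argument is also valid for $n=1$.

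8) By Lemma~\ref{lem:pieri}b), condition \eqref{eq:twist} holds exactly when $\La(\CC^n\otimes\CC^m)$ meets its twist by $\det^a\otimes\det^b$ under $\GL_{n-1}\times\GL_m$. The restricted module is $\La(\CC^m\oplus\CC^m\otimes\CC^{n-1})$. By the previous case, the condition is $(b,a)\in R(m,n-1)$.

9) We compare the summands labelled $\lambda$ and $\lambda'$ in $S(\CC^n\otimes\CC^m)$. Their $\GL_m$ weights must differ by $(b^m)$. If $m>n$, this forces $b=0$ and $\lambda'=\lambda$. If $m\leq n$, every $b$ is possible, and $\lambda'-\lambda=(b^m,0^{n-m})$. Lemma~\ref{lem:pieri}a), applied to $\lambda+(a^n)$ and $\lambda'$, gives the stated conditions.

10) The pairs $\lambda,\lambda'$ are as in 9), and we apply Lemma~\ref{lem:pieri}b) to $\lambda+(a^n)$ and $\lambda'$. The inequalities with $i\leq m$ hold as soon as the gaps $\lambda_i-\lambda_{i+1}$ are large. Inequalities with $m<i<n$ are present only if $n>m+1$, and each of them says $a=0$.
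\end{proof}

This completes the proof of Theorem~\ref{thm:main}b).

\section{Shift sets for joins and for groups with three simple factors}\label{sec:three}

The odd module $\SL_2\otimes\SO_4$ is covered by b4). All other blocks with three simple factors are joins, as are all blocks with fewer factors that have not yet been treated.

\begin{lemma}\label{lem:join}
A pair $(d,e)$ is a shift of the join $X\oplus Y$ if and only if $J_X(d)\cap J_Y(e)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $G=\SL_2\times K\times K'$. Taking invariants under $K\times K'$ first, we obtain
\[ \bigoplus_{i,j}\Hom_G\bigl(P^{(i,j)}(X\oplus Y),\,P^{(i+d,j+e)}(X\oplus Y)\bigr)=\bigl(A_X(d)\otimes A_Y(e)\bigr)^{\SL_2}. \]
Since $\SL_2$ modules are self-dual, the right hand side is nonzero exactly when $A_X(d)$ meets $A_Y(e)$.
\end{proof}

Lemmas~\ref{lem:legs} and~\ref{lem:join} give part c). The shift set of every block in Theorem~\ref{thm:sat} has now been determined, and Theorem~\ref{thm:main} follows from Proposition~\ref{prop:red}. \hfill$\Box$

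\end{document}
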